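# Using linked invariant manifolds to bound the entropy of three-dimensional volume-preserving maps

Claude

*Autonomous unpublished manuscript*

**Abstract.** Homotopic lobe dynamics (HLD) extracts an entropy estimate for a 3D map from a trellis, that is, from finite pieces of two-dimensional stable and unstable manifolds. This article proves a stronger bound, valid for all homeomorphisms with a codimension-one trellis, in any dimension. In 3D we show that the HLD entropy is the larger of two numbers, each computed from a finite tree. These are the 1D stretching rates of the map and of its inverse. The second is also the forward rate of truly two-dimensional stretching, which proves the growth-rate form of a duality conjectured by Smith et al. The new bound is never below the HLD entropy, and it also detects how tubes of unstable manifold are linked. We construct smooth volume-preserving maps with identical escape-time plots and zero HLD entropy whose trellises force arbitrarily large topological entropy. A second family has zero 1D stretching rate and arbitrarily large 2D stretching rate.

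## 1. Introduction.

A time-periodic incompressible flow moves fluid particles by a volume-preserving map of three-dimensional space. Transport under such a map is organized by the two-dimensional stable and unstable manifolds of its saddle points. Only finite pieces of these manifolds can be computed, and one would like to know how much chaos those pieces guarantee.

For surface maps this question is well understood. Collins obtained entropy bounds by cutting the surface along the unstable curves [6], and constructed entropy-minimizing models [7]. In three dimensions, Maelfeyt, Smith, and Mitchell [12] punched ring-shaped holes beside heteroclinic curves and followed the homotopy classes of surfaces in the complement. Their last example stretches surfaces at the rate $\ln 2.3593$ and curves at the rate $\ln 2$. Smith et al. [16] applied this technique to a numerical vortex, using only its escape-time plots. They found that the surface dynamics has a tube-like part and a truly 2D part, and they conjectured a duality between 1D dynamics in one time direction and 2D dynamics in the other. Mitchell [13] reported the same duality in several examples. Arenson and Mitchell [2] extended HLD to tangles with no equatorial heteroclinic curve.

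These works proceed by examples. They leave open whether the HLD entropy is a lower bound in general, whether the duality always holds, and whether a trellis forces more than HLD sees. We settle these questions for transverse trellises of the kind used in [12]. We define four numbers $H_\pm$ and $h_\pm$, where $h_\pm$ come from two explicit 0–1 matrices, and prove

$$h_{\rm top}\ \ge\ \max(H_+,H_-)\ \ge\ \max(h_+,h_-)\ =\ h_{\rm HLD}. \tag{1}$$

Here $h_{\rm HLD}$ is the growth rate of the homotopically minimal number of bridges, defined in Sect. 3.1. Its truly 2D part grows at the rate $h_-$. The gap in the second inequality can be arbitrarily large.

Several tools are adapted from earlier work. Our matrices are the path transition matrices of tree patterns [1]. The first inequality combines Collins's cutting with Bowen's chain argument [5], and is related to the crossing numbers of Kennedy and Yorke [11]. The minimal form of a surface in Sect. 3.3 is modeled on Hatcher's normal form for spheres [10] and Guirardel's core [9]. The estimate in Sect. 3.4 follows the idea of Behrstock, Bestvina, and Clay [3], who showed that intersection numbers for a fully irreducible free group automorphism grow at the larger of its forward and backward rates. Entropy forced by 3D embedding phenomena is also known for toroidal attractors [14].

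Section 2 proves the two inequalities in Eq. (1). Section 3 proves the equality and the duality. Section 4 constructs the examples, and Sect. 5 concludes.

## 2. Symbolic analysis of curves.

**2.1. Trellis.** Let $f$ be a homeomorphism of a closed smooth manifold $M$ of dimension $d\ge2$. A map of $\mathbb R^d$ is regarded as a map of the sphere $\mathbb S^d$ fixing infinity. Let $S$ and $U$ be compact, smooth, two-sided hypersurfaces, and write $S_k=f^k(S)$, $U_k=f^k(U)$. We call $(S,U)$ a *trellis* if:

1. $\partial S\subset U_{-1}$ and $\partial U\subset S_1$;
2. adding collars along the boundaries gives transverse hypersurfaces $\hat S,\hat U$ that meet only in $L=S\cap U$ and satisfy $f(\hat S)\subset S$ and $f^{-1}(\hat U)\subset U$.

In the notation of [12], the discs $S=W^S[\mathbf p_0]$ and $U=W^U[\mathbf p_N]$, $N\ge1$, form a trellis when they are transverse. Another map *has the same trellis* if it agrees with $f$ on $\hat S\cup f^{-1}(\hat U)$.

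The components of $L$ are *rings*. The components of $S\setminus L$ and $U\setminus L$ are stable and unstable *faces*. The components of $M\setminus(S\cup U)$ are *regions*. Since $S_1$ is bounded by rings, it is a union of closed faces, and so is $U_{-1}$. The image of a stable face $\sigma$ is connected and misses $U$, so it lies in a single face $\sigma^*$. Replacing $(f,S,U)$ by $(f^{-1},U,S)$ preserves all of these definitions. We call this *time reversal*.

**2.2. Passages and weights.** A *passage* is a path in $M\setminus U$ whose ends lie on $S$ and whose interior misses $S$. Each end selects a stable face and one of its two sides. The passage is *proper* if the two selections differ, and the unordered pair of selections is then its *type*. There are finitely many types, and by compactness any path in $M\setminus U$ contains finitely many proper passages.

A *weight* $w$ assigns a nonnegative number to each type. For a path $\beta$, let $w(\beta)$ be the sum of the weights of the proper passages it contains.

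If $\alpha$ is a passage, then $f\circ\alpha$ is a path in $M\setminus U$ with ends on $S_1$ and interior off $S_1$. A *deformation* of $f\circ\alpha$ is a path homotopic to it through paths with these same properties. Define

$$(\Phi_+w)(a)=\inf\{\,w(\beta):\ \alpha\text{ has type }a,\ \beta\text{ is a deformation of }f\circ\alpha\,\}. \tag{2}$$

Unlike the homotopies of HLD, a deformation may cross neither $U$ nor $S_1$. The operator $\Phi_+$ is monotone and homogeneous. It is unchanged by isotopy among maps with the same trellis. With $\mathbf 1$ the constant weight, put

$$H_+=\limsup_{n\to\infty}\frac1n\ln\max\Big(1,\ \max_a(\Phi_+^n\mathbf 1)(a)\Big). \tag{3}$$

In particular, a nonzero weight with $\Phi_+w\ge\kappa w$ shows that $H_+\ge\ln\kappa$. Time reversal defines $\Phi_-$ and $H_-$.

**2.3. Topological entropy.**

**Theorem 1.** *Every homeomorphism with a trellis satisfies $h_{\rm top}(f)\ge\max(H_+,H_-)$.*

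*Proof.* By time reversal it suffices to treat $H_+$.

*Cutting.* Give $X=M\setminus\hat U$ the length metric induced by a Riemannian metric on $M$. Its completion $\bar X$ is compact and projects onto $M$ with fibers of at most two points. We have $f(X)\subset X$. A connected subset of $X$ that is small in $M$ is also small in the length metric, so $f|_X$ extends to a continuous map $F$ of $\bar X$. An extension with finite fibers has the same entropy as its factor [4, Theorem 17]. Hence $h_{\rm top}(F)=h_{\rm top}(f)$.

*Segments.* Cover $\bar X$ by finitely many open sets $V$ such that $V\cap X$ is contractible and either misses $S$ or is cut into two contractible parts by a contractible piece of one face. A *segment* is a path in $X$, with ends off $S$, that either misses $S$ or passes through it once from one side to the other. Given $\eta>0$, choose $\delta\in(0,\eta)$ so that any two points of $X\setminus S$ less than $\delta$ apart are joined by a segment of diameter less than $\eta$.

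Suppose that $x,y$ and $f(x),f(y)$ are both such pairs. For small $\eta$, the image of the first segment lies in a common $V$ with the second segment. If $V\cap X$ meets $S_1$, these two paths are segments with the same ends, so both cross $S_1$ or neither does. Otherwise neither meets $S_1$. In each case they are homotopic in $V\cap X$ through paths that meet $S_1$ in the same way.

*Chains.* For each type $a$, fix an embedded arc $\gamma\subset X$ that crosses $S$ transversally exactly twice and contains a passage of type $a$. Take $\eta$ so small that the $2\eta$-neighborhood of each $\gamma$ lies in a tube meeting $S$ in just two cross-sections.

Let $R_n$ be the least number of open sets covering $\bar X$ whose images under $F^0,\dots,F^n$ all have diameter less than $\delta$. Then $\limsup n^{-1}\ln R_n\le h_{\rm top}(F)$. Since $\gamma$ is connected, some chain of $\ell\le R_n$ of these sets, each meeting $\gamma$ and overlapping the next, joins its ends.

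Choose points $x_0,\dots,x_\ell\in X$, with $x_0$ and $x_\ell$ near the ends of $\gamma$ and with $x_{i-1},x_i$ in the $i$th set. We may take them outside the nowhere dense set $\bigcup_{j\le n}f^{-j}(S)$. For $0\le j\le n$, join the points $f^j(x_i)$ in order by segments as above, and call the resulting path $\gamma_j$.

The path $\gamma_0$ runs through the tube, so it contains a passage of type $a$. By the previous step, the passages $\alpha$ of $\gamma_j$ correspond to non-overlapping subpaths of $\gamma_{j+1}$ that are deformations of the paths $f\circ\alpha$. Thus $w(\gamma_{j+1})\ge(\Phi_+w)(\gamma_j)$ for every weight $w$. Each segment crosses $S$ at most once, so

$$R_n\ \ge\ \ell\ \ge\ \mathbf 1(\gamma_n)\ \ge\ (\Phi_+^n\mathbf 1)(\gamma_0)\ \ge\ (\Phi_+^n\mathbf 1)(a).$$

The theorem follows. ∎

For a $C^1$ diffeomorphism these numbers also bound actual stretching. Proper passages in $X$ have length bounded below, so $f^n(\gamma)$ has length at least $c\,(\Phi_+^n\mathbf 1)(a)$. Similarly, every arc in a tube of parallel time-reversed passages of type $a$ meets $U_n$ at least $(\Phi_-^n\mathbf 1)(a)$ times. Projecting onto the cross-section of the tube shows that $U_n$ has area at least $c\,(\Phi_-^n\mathbf 1)(a)$.

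**2.4. Trees and transition matrices.** Now let $S$ and $U$ be discs in $\mathbb S^d$. The following procedure gives a bound that is easy to compute.

1. Form the graph $\Gamma_+$ with a vertex for each region and an edge for each stable face. It is a tree, because $\mathbb S^d\setminus U$ is simply connected. Types are now pairs $\{\sigma,\tau\}$ of distinct edges with a common vertex.
2. For each type $a=\{\sigma,\tau\}$, find the shortest edge path that starts with $\sigma^*$ and ends with $\tau^*$. We call it the *geodesic*.
3. Set $(A_+)_{ab}=1$ if the two edges of $b$ are consecutive in this geodesic, and $(A_+)_{ab}=0$ otherwise.
4. Put $h_+=\ln\max(1,\rho(A_+))$, where $\rho$ is the spectral radius.
5. Reverse time to obtain $\Gamma_-$, $A_-$, and $h_-$.

Since $S\cup U$ is a connected subset of a sphere, each region has connected boundary. The trees are therefore determined by the way the faces are joined along the rings. They do not depend on how the faces are knotted or linked.

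**Proposition 2.** $H_\pm\ge h_\pm$.

*Proof.* Call $w$ *metric* if, with $w(\sigma,\sigma)=0$, it obeys the triangle inequality at every vertex. Let $d_w(\sigma,\tau)$ be the total weight of the geodesic from $\sigma$ to $\tau$. Then $d_w$ also obeys the triangle inequality, since for three edges of a tree this reduces to the inequality at the vertex where the geodesics branch.

So every path in $M\setminus U$ from $\sigma$ to $\tau$ has weight at least $d_w(\sigma,\tau)$. This gives $\Phi_+w\ge A_+w$. Moreover $(A_+w)(\sigma,\tau)=d_w(\sigma^*,\tau^*)$ is again metric. Since $\mathbf 1$ is metric, induction gives $\Phi_+^n\mathbf 1\ge A_+^n\mathbf 1$. The largest entry of the right side is at least $\rho(A_+)^n$. ∎

## 3. Symbolic analysis of 2D surfaces.

**3.1. Holes and bridges.** In this section $f$ is a diffeomorphism of $\mathbb R^3$ or $\mathbb S^3$, and $S,U$ are discs. The components of the sets $L_j=f^j(L)$ will also be called rings. Any two are equal or disjoint, because each is a transverse intersection curve of the invariant manifolds. We have $L_j\subset S_k$ for $j\ge k$, and $L_j\subset U_k$ for $j\le k$. In particular, $U_n$ meets $S$ along $\Lambda_n=L_0\cup\dots\cup L_n$. The number $|\Lambda_n|$ of these rings is $O(n)$.

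Fix $n\ge1$ and any $m\ge0$, which may depend on $n$. Punch a thin open solid-torus hole around each ring of $L_{-m}\cup\dots\cup L_{n+m}$, and let $Y\subset\mathbb S^3$ be what remains. The components of $S_{-m}\cap Y$ are *stable sheets*, and those of $(U_n\setminus U)\cap Y$ are *unstable sheets*. All are compact planar surfaces. There are $O(n)$ unstable sheets, and they do not depend on $m$. The part $U\cap Y$ misses $S$ and need not be moved.

A *representative* of an unstable sheet $\upsilon$ is a map $\upsilon\to Y$ that is homotopic to the inclusion relative to $\partial\upsilon$ and transverse to the stable sheets. The preimage of each stable sheet is a union of circles. Such a circle is *essential* if its image is not null-homologous in that sheet. Inessential circles are cross-sections of tubes, such as the "macaroni" bridges of [12]. Essential circles belong to surfaces that spread around holes. Define

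- $N_n$: the number $|\Lambda_n|$ plus the least total number of circles on $S$, over all choices of representatives;
- $E_n$: the same quantity, counting only essential circles.

A *bridge* is a piece of $U_n$ cut out by $S$, so $N_n$ is the homotopically minimal number of bridges. The procedure of [12] is specified by examples, as the search for the simplest representative of each iterate. We therefore take the growth rate of $N_n$ as the definition of $h_{\rm HLD}$. In [12], holes are punched only near selected rings. Using fewer holes allows more homotopies, so it cannot increase the count.

**Theorem 3.** *For every choice of $m$,*

$$\lim_{n\to\infty}\frac1n\ln E_n=h_-,\qquad \lim_{n\to\infty}\frac1n\ln N_n=\max(h_+,h_-). \tag{4}$$

Lemma 5 below identifies $h_+$ as the homotopic stretching rate of curves. The first limit therefore says that forward 2D stretching equals backward 1D stretching.

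For the proof, put $\lambda=e^{h_+}$ and $\mu=e^{h_-}$, and fix $\lambda'>\lambda$ and $\mu'>\mu$. The letter $C$ denotes constants that depend only on the trellis, $\lambda'$, and $\mu'$.

**3.2. Iterates of curves.**

**Lemma 4.** *Let $\Lambda$ be any finite union of rings, and let $k\in\mathbb Z$. A loop that misses $S_{k+1}\cup U_k$ is contractible in $\mathbb S^3\setminus\Lambda$.*

*Proof.* Every ring lies in $S_{k+1}\cup U_k$. The loop bounds a singular disc in $\mathbb S^3\setminus U_k$ that is transverse to $S_{k+1}$. Since $\partial S_{k+1}\subset U_k$, the preimage of $S_{k+1}$ consists of circles. Remove slightly enlarged copies of the discs bounded by the outermost circles. What remains misses $\Lambda$.

Each new boundary circle lies in a thin one-sided collar $S_{k+1}\times(0,\epsilon)$, which is simply connected. This collar misses $\Lambda$, since every ring is either contained in $S_{k+1}$ or disjoint from it. We can thus fill in the new boundary circles without meeting $\Lambda$. ∎

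**Lemma 5.** *(a) Let $0\le k\le n$. Let $\pi$ be a path in $Y$, with ends off $S\cup U_n$, that crosses $S_k\cup U_k$ at most once. Then $\pi$ is homotopic in $Y$ to a path crossing $S$ at most $C\lambda'^k$ times. It is also homotopic to a path crossing $U_n$ at most $C\mu'^{\,n-k}$ times.*

*(b) Let $m=0$. For some passage $\alpha$, the path $f^n\circ\alpha$ is homotopic in $Y$ to a chain of at least $\lambda^n$ passages, each of which joins two different stable sheets.*

*Proof.* Consider a path that misses $U$ and crosses $S$ finitely often. It consists of passages and at most two end pieces. The image of each piece runs inside one component of $\mathbb S^3\setminus(S_1\cup U)$. We *straighten* the image by replacing it with a path in that component, with the same ends, that follows the geodesic in $\Gamma_+$. By Lemma 4 this preserves the homotopy class in the complement of any finite set of rings. It therefore does so after any further iteration as well.

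Under one iteration and straightening:

- a proper passage of type $\{\sigma,\tau\}$ with $\sigma^*\ne\tau^*$ yields the passages listed in its row of $A_+$;
- any other passage yields one improper passage;
- an end piece yields an end piece and at most $C$ passages.

A path with at most one crossing thus has at most $C\lambda'^k$ crossings after $k$ rounds.

For (a), apply this to $f^{-k}\circ\pi$. If that path crosses $U$, first cut out a piece around the crossing. Choose the piece so short that its $k$th image is homotopic to a path crossing $S$ at most once, and choose its ends outside $\bigcup_{i\le k}f^{-i}(S)$. The second claim of (a) is the time reversal of the first, with $n-k$ rounds.

For (b), start with a passage whose type $a$ maximizes $(A_+^n\mathbf 1)(a)$. After $n$ rounds there are at least $\lambda^n$ passages. We claim that after $i$ rounds the ends of each passage are separated in $S$ by a ring of $\Lambda_i$. This is clear for a proper passage. The ends of an improper passage are the images of the ends of a passage from the previous round. Those were separated by a ring of $\Lambda_{i-1}$, and the image of that ring separates their images in the disc $S$. ∎

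**3.3. The minimal form of a surface.** Cutting $Y$ along the stable sheets leaves a ball, namely the complement of a regular neighborhood of the disc $S_{-m}$. Hence the universal cover $\tilde Y$ is a union of balls glued along lifts of stable sheets, in the pattern of a tree $\mathcal T$. The balls are the vertices of $\mathcal T$, and the lifted sheets are its edges.

Loops in unstable sheets are contractible in $Y$ by Lemma 4. So these sheets also lift homeomorphically, and each lift separates $\tilde Y$.

Fix a lift $\tilde\upsilon$ of an unstable sheet $\upsilon$. Say that $\tilde\upsilon$ *splits* a lifted stable sheet $\tilde\sigma$ if $\tilde\sigma$ has boundary circles on both sides of $\tilde\upsilon$. Let $\mathcal T_\upsilon$ be the smallest subtree of $\mathcal T$ containing every split edge and every ball that holds a boundary circle of $\tilde\upsilon$. It is finite.

**Lemma 6.** *The lift of any representative of $\upsilon$ has a circle on each edge of $\mathcal T_\upsilon$, and an essential circle on each split edge. Some representative has exactly one circle on each edge of $\mathcal T_\upsilon$ and no others, with only those on split edges essential.*

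*Proof.* The oriented circles on $\tilde\sigma$ define a class $c(\tilde\sigma)\in H_1(\tilde\sigma)$ that does not depend on the representative. Because $\tilde\sigma$ is planar, this class is determined by its intersection numbers with arcs joining boundary circles. Such a number is the intersection number of the arc with $\tilde\upsilon$. It is nonzero exactly when $\tilde\upsilon$ separates the ends of the arc. So $c(\tilde\sigma)\neq0$ exactly when $\tilde\sigma$ is split. Since $\upsilon$ is connected, the first claim follows.

For the second claim, choose in each edge $\tilde\sigma$ of $\mathcal T_\upsilon$ a loop representing $c(\tilde\sigma)$. For each vertex take a sphere with holes, one for each incident edge of $\mathcal T_\upsilon$ and one for each boundary circle of $\tilde\upsilon$ in that ball. Glue these pieces according to $\mathcal T_\upsilon$. The result is a planar surface, which we identify with $\upsilon$.

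Map its boundary as $\tilde\upsilon$ does, and map the gluing circles transversally onto the chosen loops. Extend over each piece inside its ball, which is possible because the ball is contractible.

This map differs from $\tilde\upsilon$ by a 2-cycle whose intersection class with every $\tilde\sigma$ is zero. The Mayer–Vietoris sequence identifies $H_2(\tilde Y)$ with $\bigoplus H_1(\tilde\sigma)$ through these classes, so the cycle is null-homologous. Since $\tilde Y$ is simply connected, $\pi_2(\tilde Y)=H_2(\tilde Y)$. The only obstruction to a homotopy relative to the boundary therefore vanishes. ∎

Let $t(\upsilon)$ be the number of edges of $\mathcal T_\upsilon$ that lie over $S$, and let $e(\upsilon)$ be the number of these that are split. Lemma 6 gives

$$N_n=|\Lambda_n|+\sum_\upsilon t(\upsilon),\qquad E_n=|\Lambda_n|+\sum_\upsilon e(\upsilon). \tag{5}$$

Now $\sum e(\upsilon)$ counts the splitting pairs $(\tilde\sigma,\tilde\upsilon)$ over $S$, up to deck transformations. Counting them from the other side gives

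$$\sum_\upsilon e(\upsilon)=\sum_{\sigma\subset S}\#\{\text{lifted unstable sheets separating two boundary circles of }\tilde\sigma\}. \tag{6}$$

The right side counts the crossings of $U$ that are forced on arcs in the stable sheets after $n$ backward iterations. Equation (6) is thus an exact form of the duality at each $n$.

**3.4. Upper bounds.** On the boundary of the hole around each ring of $\Lambda_n$, choose four points, one in each quadrant formed by the stable and unstable manifolds. Call this set $Z$. Every component of $\mathbb S^3\setminus(S_k\cup U_k)$, $0\le k\le n$, contains a point of $Z$.

A *$k$-step* is a path in $Y$ between points of $Z$ that misses $S_k\cup U$ and crosses $U_k$ at most once. We need two facts.

(i) *There are at most $Cn^3$ homotopy classes of $k$-steps.* By Lemma 4, the class is determined by the two ends, the unstable sheet crossed, and the direction of crossing.

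(ii) *For $k<n$, each $k$-step is homotopic to a product of at most $C$ $(k+1)$-steps.* On either side of its crossing, the step lies in one component of $\mathbb S^3\setminus(S_{k+1}\cup U_k)$. Within that component, replace it by a path following the geodesic in the tree $f^{k+1}(\Gamma_-)$. Lemma 4 shows that the class is unchanged. The new path misses $S_{k+1}\cup U$ and crosses $U_{k+1}$ at most $C$ times. Between crossings, make a detour to a point of $Z$.

Fix $\tilde\upsilon$. Let $P_k$ be the set of pairs of points in $\tilde Y$ that are joined by a lifted $k$-step and separated by $\tilde\upsilon$. A class of $k$-steps contributes one pair for each lift of $\upsilon$ that separates the ends of a fixed lift of the step. By (i) and Lemma 5(a),

$$|P_k|\le Cn^3\mu'^{\,n-k}. \tag{7}$$

Measure distance in $\mathcal T$ by counting only the edges over $S$. By Lemma 5(a), the ends of a lifted $k$-step are at distance at most $C\lambda'^k$. Let $V_k$ be the set of balls that contain a point of a pair in $P_k$.

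*Split edges are next to $V_0$.* Let $\tilde\sigma$ be split, and suppose first that $\sigma\subset S$. Then $\sigma$ meets $U_n$, so it is not contained in $S_n$, and its boundary rings belong to $\Lambda_n$. Take an arc in $\tilde\sigma$ joining boundary circles on opposite sides of $\tilde\upsilon$. Pushing it slightly off $\tilde\sigma$ gives a lifted $0$-step, and hence a pair in $P_0$ lying in a ball adjacent to $\tilde\sigma$. A point of $Z$ adjoins only one stable sheet, so different sheets give different pairs. Therefore

$$e(\upsilon)\le|P_0|. \tag{8}$$

Suppose instead that $\sigma$ lies outside $S$. Its boundary rings then lie on $U$, and the same kind of arc misses $S$. Lifts of $U\cap Y$ do not meet $\tilde\upsilon$. So some subarc runs through a lifted region, from one unstable face to another on the opposite side of $\tilde\upsilon$. Sliding its ends along these faces to points over $Z$ gives a pair in $P_0$ at distance zero from $\tilde\sigma$.

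*Each $V_k$ is near $V_{k+1}$.* By (ii), the points of a pair in $P_k$ are joined by at most $C$ lifted $(k+1)$-steps. One of these steps must have its ends separated by $\tilde\upsilon$. So every ball of $V_k$ is within distance $C\lambda'^{k+1}$ of $V_{k+1}$.

*The set $V_n$ is small.* A step giving a pair in $P_n$ crosses $\tilde\upsilon$ itself. By moving alongside $\tilde\upsilon$, we can join any two ends of such steps by a lifted $n$-step. So $V_n$ has diameter at most $C\lambda'^n$. It contains the balls holding the boundary circles of $\tilde\upsilon$, since each such circle is flanked by a pair in $P_n$.

Now connect $V_n$ by geodesics. Attach $V_{n-1},\dots,V_0$ in turn, and finally attach the split edges. The resulting tree contains $\mathcal T_\upsilon$. By Eqs. (7) and (8),

$$t(\upsilon)\le Cn^3\sum_{k=0}^n\lambda'^k\mu'^{\,n-k},\qquad e(\upsilon)\le Cn^3\mu'^n .$$

Sum over the $O(n)$ unstable sheets, and let $\lambda'\downarrow\lambda$ and $\mu'\downarrow\mu$. This gives the upper bounds in Eq. (4).

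**3.5. Lower bounds.** The counts $N_n$ and $E_n$ are smallest when $m=0$, so assume this. The chain of passages in Lemma 5(b) lifts to a path in $\mathcal T$ without backtracking. Slide its ends along the stable sheets to points of $Z$. We obtain a path $\pi$ in one component $R$ of $\mathbb S^3\setminus(S_n\cup U_n)$ whose lift has ends at distance at least $\lambda^n-1$ in $\mathcal T$.

The boundary of $R\cap Y$ is connected. It consists of $O(n)$ pieces, which are sides of components of $S_n\cap Y$ and $U_n\cap Y$, and annuli on the holes. We can therefore join the ends of $\pi$ by a path in $R$ that runs alongside each piece at most once. By Lemma 4, this path is homotopic to $\pi$.

Running alongside $S_n$ or $U$ does not change the vertex of $\mathcal T$. Running along an annulus changes it by at most one edge. Running alongside an unstable sheet $\upsilon$ changes it by at most $t(\upsilon)$ edges. Hence

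$$\lambda^n-1\le 2N_n+Cn .$$

Now reverse time. We obtain a path in a component of $\mathbb S^3\setminus(S\cup U)$ whose lifted ends are separated by at least $\mu^n-1$ lifts of components of $U_n\cap Y$. Again replace it by a path along the boundary. Running alongside $U$ costs nothing, and running along an annulus costs at most one. Running alongside a stable sheet $\sigma$ costs at most the term for $\sigma$ in Eq. (6). Hence

$$\mu^n-1\le 2E_n+Cn .$$

Since $N_n\ge E_n\ge1$, this completes the proof of Theorem 3. ∎

## 4. Trellises beyond the reach of HLD.

### 4.1. Example 1: a horseshoe held in place by linking.

**Theorem 7.** *For each integer $\nu\ge1$ there is a compactly supported, $C^\infty$, volume-preserving diffeomorphism of $\mathbb R^3$, with a trellis of discs in the 2D manifolds of two saddles, such that:*

*(a) the arrangement of the rings in $S$ and in $U$, and the way the map acts on them, do not depend on $\nu$;*

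*(b) $h_+=h_-=0$, so that $h_{\rm HLD}=0$;*

*(c) every homeomorphism with the same trellis has $H_+\ge\ln 2\nu$, and hence $h_{\rm top}\ge\ln2\nu$.*

By (a), all of these trellises have the same escape-time plots. So no method based only on those plots can recover the entropy that they force.

**4.1.1. Trellis.** The divergence-free field $(-xz,\,-yz,\,2x^2+2y^2+z^2-1)$ has saddles at the poles of the unit sphere, and the sphere is their common 2D invariant manifold. Cut off its stream function far away. Add a small axisymmetric stream function equal to $\cos2\pi t$ times a narrow positive bump at the equator. The Melnikov function is then a nonzero sinusoid [8, Sect. 4.5].

For a small enough perturbation, the period map $f_0$ therefore has discs $S=W^S[\mathbf p_0]$ and $W^U[\mathbf p_2]$ that meet transversally in exactly five circles $\mathbf p_0,\mathbf q_0,\mathbf p_1,\mathbf q_1,\mathbf p_2$. For $j=0,1$ we use the following names.

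- The exit lobe $\mathcal E_j$ lies outside the vortex. Its stable face $e_j$ runs from $\mathbf p_j$ to $\mathbf q_j$.
- The entry lobe $\mathcal I_j$ lies inside the vortex. Its stable face $i_j$ runs from $\mathbf q_j$ to $\mathbf p_{j+1}$.
- The stable face inside $\mathbf p_2$ is $s$.
- The main inner region is $\mathcal C$, and the outer region is $\mathcal O$.

We modify $f_0$ twice. First, choose a diffeomorphism $\psi_1$, supported in a small ball around a point of $\mathbf q_0$, that pushes out three thin fingers of the unstable wall of $\mathcal I_0$.

1. The first finger goes into $\mathcal I_0$ and pierces $i_0$ in a ring $\mathbf c_0$. It opens a *tunnel* $P$ from $\mathcal C$ into the lobe, closed at the far end by a disc of $S$.
2. The second starts on the wall of $P$, runs inside $P$, and pierces that disc in a ring $\mathbf d_0$. It leaves a tube $t$ across the far end of the tunnel. Let $D_0$ be the stable face between $\mathbf c_0$ and $\mathbf d_0$.
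3. The third goes into $\mathcal C$ and pierces $e_0$ in a ring $\mathbf r_0$. It leaves a tube $t'$ outside the tunnel.

Each finger ends in a small cap just beyond $S$. For $f_1=\psi_1\circ f_0$, the disc $S$ is unchanged. The unstable disc carries these three fingers, together with a copy of them on $\mathcal I_1$. In particular, $\mathcal I_1$ has a tunnel $f_1(P)$ with end face $D_1$. We keep the names $e_j,i_j$ for what is left of those faces.

Let $Q'$ be the component of $\mathbb S^3\setminus(S\cup W^U[\mathbf p_1])$ that contains $\mathcal C$. Choose a route on its boundary from $e_0$ to $e_0$ as follows. The route goes down the tunnel $P$, around $t$, and back up. It then goes around $t'$, down the tunnel again, and so on, circling $t$ a total of $\nu$ times. Push the route slightly into $Q'$ and make it embedded.

Second, choose a diffeomorphism $\psi_2$ that drags the mouth of the tunnel $f_1(P)$ along an embedded arc. The arc runs through $\mathcal C$, crosses $e_0$ into $\mathcal E_0$, and crosses back. It then follows the route, crosses $e_0$ a third time, and stops. The effect is to draw the wall of $\mathcal I_1$ out into a long hollow finger, whose bore prolongs the tunnel.

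The support of $\psi_2$ misses $S_1\cup W^U[\mathbf p_1]$. So for $f=\psi_2\circ f_1$ these two discs are unchanged, and $U=f(W^U[\mathbf p_1])$ is the disc with the hollow finger. The bore meets $S$ in three discs $\sigma_1,\sigma_2,\sigma_3$, each surrounded by an annular face in the wall of the finger. The part $R$ of the bore between $\sigma_2$ and $\sigma_3$ is a region that follows the route. Only the route depends on $\nu$, which proves (a).

Both modifications can be made volume-preserving. Take the fingers thin, and offset their volume by a shallow dimple in the same wall, away from $S$. Then, within its support, $\psi_i$ preserves the total volume on each side of the unstable surface. Hence $\psi_i^*{\rm vol}-{\rm vol}=d\theta$ for a compactly supported 2-form $\theta$ whose pullback to that surface is zero. The vector field in Moser's argument [15] is therefore tangent to the surface. Its flow gives a diffeomorphism $\chi$, preserving the surface, such that $\psi_i\circ\chi$ preserves volume. Replacing $\psi_i$ by $\psi_i\circ\chi$ does not change the image of the surface.

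**4.1.2. Transition matrices.** Consider the four stable faces consisting of $i_0$, $D_0$, and the discs inside $\mathbf d_0$ and $\mathbf r_0$. Each of them cuts off from $\Gamma_+$ only regions among $\mathcal I_0$ and the three small caps. None of those regions has a face in $S_1$. So a geodesic between faces of $S_1$ uses none of these four faces.

Every other stable face maps into $e_1$ or $s$. Indeed, $e_0$ and the six faces cut out by the hollow finger map into $e_1$, while the faces of $S_1$ map into $s$. The geodesic from $e_1$ to $s$ is a single passage through $\mathcal C$, and both of its faces map into $s$. Hence $A_+^3=0$.

In $\Gamma_-$, the inverse image of every face lies in one of the six faces of $U_{-1}=W^U[\mathbf p_1]$. These are the bottom cap $W^U[\mathbf p_0]$, the walls of $\mathcal E_0$ and $\mathcal I_0$, and the three small caps. They form a connected subtree:

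- $\mathcal C$ joins the bottom cap to the wall of $\mathcal I_0$;
- $\mathcal O$ joins the bottom cap to the wall of $\mathcal E_0$ and to the first small cap;
- the second small cap shares a region with the first;
- the third small cap shares a region with the wall of $\mathcal E_0$.

So geodesics between these faces use no other faces. All six map backward into the bottom cap. Hence $A_-^2=0$, which proves (b).

**4.1.3. Topological entropy.** Let $a=\{\sigma_2,\sigma_3\}$ be the type of the passages through $R$. The set $Q=f(Q')$ is a component of $\mathbb S^3\setminus(S_1\cup U)$, and it contains the prolonged tunnel $f(P)$. The solid cylinder $R$ is a section of this tunnel. It separates $Q$ into a far part, which surrounds $f(t)$, and a near part, which surrounds $f(t')$ and borders $e_1$. Thus

$$\pi_1(Q)=\pi_1(Q_{\rm near})*\pi_1(Q_{\rm far}).$$

Let $\xi$ and $\zeta$ be the loops around $f(t)$ and $f(t')$. Each is nontrivial in its factor, because it has linking number $\pm1$ with the core of its tube, closed up outside $Q$.

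Let $\alpha$ be any passage of type $a$. Since $R$ is simply connected, $\alpha$ is homotopic in $Q'$ to the route. So $f\circ\alpha$ begins and ends on $e_1$ and represents the reduced word

$$\xi\,\zeta\,\xi\cdots\zeta\,\xi,\qquad\text{with }\nu\text{ letters }\xi.$$

In the universal cover of $Q$, the lifts of $R$ are the edges of the Bass–Serre tree of this free product. Exactly $2\nu$ of them separate the ends of a lift of $f\circ\alpha$. Sliding the ends along $e_1$ does not change this. Every deformation of $f\circ\alpha$ therefore traverses $R$ at least $2\nu$ times.

Let $w$ be the weight equal to $1$ on $a$ and $0$ on all other types. We have shown that

$$\Phi_+w\ge2\nu\,w. \tag{9}$$

Finally, let $g$ be any homeomorphism with the same trellis. It agrees with $f$ on the boundary of $Q'$ and maps $Q'$ onto $Q$. The route was chosen on that boundary, so $g\circ\alpha$ is a deformation of $f\circ\alpha$. Thus Eq. (9) holds for $g$ as well, and Theorem 1 gives (c). ∎

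The fold of this horseshoe is held by the tube $f(t)$. A homotopy in the complement of the rings may pass straight through that tube, which is why HLD does not detect the fold.

### 4.2. Example 2: stretching that is entirely two-dimensional.

**Theorem 8.** *For each $\nu\ge1$ there is a smooth volume-preserving map with a trellis of discs for which $h_+=0$ and $h_-\ge\ln\nu$.*

*Proof.* Repeat the construction of Sect. 4.1.1 with a different arc for the hollow finger. Let it dip alternately through $e_0$ and through $D_0$, returning to $\mathcal C$ after each dip. Continue until $\nu$ sections of the bore run between a disc in the old face $e_0$ and a disc in the old face $D_0$.

The two end faces of each such section map into $e_1$ and $D_1$. The geodesic from $e_1$ to $D_1$ runs through the entire bore, and hence through all $\nu$ sections. So $A_+$ has a $\nu\times\nu$ principal submatrix of ones, and $h_+\ge\ln\nu$.

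The thin finger does not disconnect the regions that join the six faces of $U_{-1}$. So the argument of Sect. 4.1.2 still gives $A_-^2=0$. Reversing time exchanges $h_+$ and $h_-$ and proves the theorem. ∎

By Theorem 3, this trellis has homotopic 1D stretching rate zero and 2D stretching rate at least $\ln\nu$. The gap between the two rates, which was $\ln2.3593-\ln2$ in [12], is thus unbounded. Before time is reversed, the same example has exponentially many bridges but only subexponentially many essential circles. Growth in the number of bridges can therefore come entirely from tubes.

## 5. Conclusion.

The entropy given by homotopic lobe dynamics is a rigorous lower bound, and it can be computed from two finite trees without following any surfaces. The backward tree gives the 2D stretching rate. A trellis also carries information that escape-time plots omit, namely how its tubes are linked, and this can raise the forced entropy by any amount. Theorem 1 holds in every dimension, so it also applies to 4D symplectic maps whose codimension-one invariant manifolds form a trellis.

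Some questions remain. We have proved the duality for growth rates and for the counts in Eq. (6), but not as a shift equivalence between the particular transition graphs of [16]. Trellises with tangencies, or without an equatorial ring [2], are not covered. Finally, we do not know whether $\max(H_+,H_-)$ is the infimum of the entropy in an isotopy class of maps with a given trellis.

**References.**

[1] Ll. Alsedà, J. Guaschi, J. Los, F. Mañosas, and P. Mumbrú, Canonical representatives for patterns of tree maps, Topology 36 (1997), 1123–1153.

[2] J. Arenson and K. A. Mitchell, Topological dynamics of volume-preserving maps without an equatorial heteroclinic curve, arXiv:2010.01425.

[3] J. Behrstock, M. Bestvina, and M. Clay, Growth of intersection numbers for free group automorphisms, J. Topol. 3 (2010), 280–310.

[4] R. Bowen, Entropy for group endomorphisms and homogeneous spaces, Trans. Amer. Math. Soc. 153 (1971), 401–414.

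[5] R. Bowen, Entropy and the fundamental group, in The Structure of Attractors in Dynamical Systems, Lecture Notes in Math. 668, Springer, 1978, 21–29.

[6] P. Collins, Dynamics forced by surface trellises, arXiv:math/9907086.

[7] P. Collins, Entropy-minimising models of surface diffeomorphisms relative to homoclinic and heteroclinic orbits, arXiv:math/0311187.

[8] J. Guckenheimer and P. Holmes, Nonlinear Oscillations, Dynamical Systems, and Bifurcations of Vector Fields, Springer, 1983.

[9] V. Guirardel, Cœur et nombre d'intersection pour les actions de groupes sur les arbres, Ann. Sci. École Norm. Sup. 38 (2005), 847–888.

[10] A. Hatcher, Homological stability for automorphism groups of free groups, Comment. Math. Helv. 70 (1995), 39–62.

[11] J. Kennedy and J. A. Yorke, Topological horseshoes, Trans. Amer. Math. Soc. 353 (2001), 2513–2530.

[12] B. Maelfeyt, S. A. Smith, and K. A. Mitchell, Using invariant manifolds to construct symbolic dynamics for three-dimensional volume-preserving maps, arXiv:1607.07346.

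[13] K. A. Mitchell, Duality in three-dimensional topological dynamics, abstract, APS March Meeting, 2017.

[14] P. Montealegre Macías and J. J. Sánchez-Gabites, Universal bounds on the entropy of toroidal attractors, arXiv:2403.18780.

[15] J. Moser, On the volume elements on a manifold, Trans. Amer. Math. Soc. 120 (1965), 286–294.

[16] S. A. Smith, J. Arenson, E. Roberts, S. Sindi, and K. A. Mitchell, Topological chaos in a three-dimensional spherical fluid vortex, EPL 117 (2017), 60005.
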